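\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\C}{\mathbb C}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dep}{\operatorname{dep}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Schur--Weyl duality and big monodromy of braid groups\\ for arbitrary highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simple Lie algebra. The pure braid group acts on the multiplicity spaces of a tensor product of simple $U_q(\g)$-modules. We prove that, for generic $q$ and away from the boundary of the weight polytope, the Zariski closure of its image contains every special linear group that the diagram automorphisms allow. The excluded strip has width at most a constant depending only on $\g$ times the size of the largest highest weight. In particular, the result holds for the invariants in $V^{\otimes d}$ for every simple module $V$ once $d\geq d_0(\g)$. The same is true for the monodromy of the Knizhnik--Zamolodchikov equations. As an application we determine, in the same range, the simple modules of the $e$-Schur algebras of types A and B and the corresponding quantum plethysm.
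\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $R$-matrix of a quantum group makes the braid group act on the tensor powers of any finite dimensional module. For the natural module $V_n$ of $U_q(\mathfrak{gl}_n)$ the braids span all endomorphisms \cite{Jimbo}. This duality underlies the quantum polynomial functors of Hong and Yacobi \cite{HY}. In order to compose such functors, Buciumas and Ko replace $V_n$ by $V_n^{\otimes e}$. The braids then generate the \emph{$e$-Hecke algebra}, of type A in \cite{BK1} and of type B in \cite{BK2}. In \cite{BK2} they ask for the size of these algebras, for their simple modules, for a double centralizer property, and for the analogue of plethysm.

Behind these questions lies a general one. Let $\g$ be a simple Lie algebra, and let $\bl=(\lambda_1,\dots,\lambda_d)$ and $\nu$ be dominant weights. The pure braid group $P_d$ acts on
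\[
W_q(\bl,\nu)=\Hom_{U_q(\g)}(V_\nu,V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_d}).
\]
By the Kohno--Drinfeld theorem, this is the monodromy of the Knizhnik--Zamolodchikov (KZ) equations. Is it irreducible, and how large is its image?

In this paper we answer the question for all $\g$ and all $\bl$, provided that $\nu$ is not close to the boundary of its range. Write $\lambda_1+\cdots+\lambda_d-\nu=\sum_k n_k\alpha_k$. We find a constant $C$, \emph{depending only on $\g$}, with the following property. If $q$ is generic and
\begin{equation}\label{eq:intro}
\min_k n_k>C\max(1,|\lambda_1|,\dots,|\lambda_d|),
\end{equation}
then the Zariski closure of the image of $P_d$ contains $\SL(W_q(\bl,\nu))$, unless a nontrivial diagram automorphism fixes all the weights. In that case the statement holds after $W_q(\bl,\nu)$ is decomposed under these automorphisms. The spaces for different $\nu$ are moreover independent of each other, up to the same symmetry. This is Theorem~\ref{thm:dense}.

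The inverse Cartan matrix has positive entries. So for nonzero $\lambda_i$, condition \eqref{eq:intro} holds as soon as
\[
|\lambda_1|+\cdots+|\lambda_d|\geq C'(\g)\max(|\nu|,|\lambda_1|,\dots,|\lambda_d|).
\]
For example, it holds for the invariants in $V^{\otimes d}$, for every nontrivial simple $V$, when $d\geq d_0(\g)$. The linear dependence on the weights in \eqref{eq:intro} cannot be improved (Remark~\ref{rem:sharp}).

Earlier results concern special modules. Lehrer and Zhang \cite{LZ} prove that braids generate the centralizer for the strongly multiplicity free modules, a class which includes the simple $\mathfrak{sl}_2$-modules. Density theorems for the representations which factor through the Hecke or Birman--Wenzl--Murakami algebras are due to Freedman, Larsen and Wang \cite{FLW}, Larsen, Rowell and Wang \cite{LRW}, Marin \cite{Marin1,Marin2} and Kuperberg \cite{Kup}. Millson and Toledano Laredo \cite{MTL} study the Casimir connection, which in type A is Howe dual to the case of symmetric powers. They show that an outer automorphism can cause reducibility.

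The usual approach to irreducibility restricts to fewer strands and separates the summands by eigenvalues of twists. It breaks down for general weights, because tensor products have multiplicities and different summands have equal Casimir eigenvalues. We know of no earlier irreducibility or density theorem which covers arbitrary highest weights in higher rank.

Our proof does not separate eigenvalues. In Section~\ref{sec:duality} we state the classical form of the result, Theorem~\ref{thm:main}. It compares the algebra $A_d$ generated by the Casimir operators $\Omega_{ij}$ with the algebra of all invariants in $U(\g)^{\otimes d}$.

In Section~\ref{sec:absorb} we construct one nonzero tensor $c$ which \emph{absorbs} invariants: each generating invariant falls into $A_d$ after multiplication by a copy of $c$ on other strands. This resembles the absorption of traces by Capelli polynomials \cite{Raz} and the use of ancillas in symmetric quantum circuits \cite{Marvian}.

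The main step is in Section~\ref{sec:identities}. There we show that an $A_d$-module on which $c$ vanishes identically lies near the boundary. We regard the identities of all such modules at once as an ideal in a twisted commutative algebra, in the sense of \cite{SS}. The generic point of an associated prime turns out to lie in a parabolic subalgebra, much as for Faulkner's inner ideals \cite{Faulkner}. Bott's theorem then gives an estimate which is uniform in the weights.

In Section~\ref{sec:density} we apply Theorem~\ref{thm:main} to $\g\oplus\g$. This computes a fourth moment, and density follows as in Larsen's alternative \cite{Katz}. The passage from the $\Omega_{ij}$ to the monodromy follows the method of \cite{Marin1}.

In Section~\ref{sec:hecke} we return to the $e$-Hecke algebras. In the range \eqref{eq:intro} we find all simple modules of their centralizers, and we show that quantum plethysm produces a single simple module.

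The constant $C$ comes from a noetherian argument and is not explicit. We do not decompose the multiplicity spaces near the boundary, so the exact dimension of the $e$-Hecke algebras remains open.

\medskip
\noindent\textbf{Setup.}
We work over $\C$. Unless otherwise stated, $\g$ is semisimple, with simply connected group $G$, Cartan subalgebra $\mathfrak t$, Weyl group $\mathsf W$ and fundamental coweights $\varpi_k^\vee$. We fix an invariant form $(\,,)$ which is a positive multiple of the Killing form on each simple ideal. We use it to view tensors in $\g^{\otimes m}$ as multilinear forms on $\g$, and $\Omega\in\g\otimes\g$ is the form itself.

We also fix $z\in\mathfrak t$ on which all roots are real. Let $L\subset G$ be its centralizer. Let $H$ be the group of automorphisms of $\g$ preserving the form and $z$. It is reductive, and its identity component is the image of $L$. The main case is $z=0$ and $L=G$; a nonzero $z$ is needed only for type B. All $L$-modules are rational and finite dimensional. A \emph{constant} never depends on $d$ or on highest weights.

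\section{Infinitesimal braids and Schur--Weyl duality}\label{sec:duality}

\subsection{Two algebras}
For $x\in\g$, let $x_i\in U(\g)^{\otimes d}$ denote $x$ on the $i$th factor, which we also call the $i$th \emph{strand}. For $\xi=x^1\otimes\cdots\otimes x^m$ and a sequence $S=(i_1,\dots,i_m)$ of strands, put
\[
\xi_S=x^1_{i_1}\cdots x^m_{i_m},
\]
and extend this linearly in $\xi$. If the entries of $S$ are distinct, we call $\xi_S$ a \emph{placement} of $\xi$.

Let $A_d$ be the algebra generated by the $\Omega_{ij}$ with $i\ne j$ and the $z_i$. It is contained in
\[
I_d=(U(\g)^{\otimes d})^H.
\]
Both algebras act on $V_\bl=V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_d}$ and commute with $L$. The group $H$ acts on the tuples $\bl$ through diagram automorphisms, and the stabilizer $H_\bl$ acts on $\End V_\bl$.

\begin{lem}\label{lem:basic}
The $A_d$-module $V_\bl$ is semisimple. If $\bl$ runs over finitely many tuples in distinct $H$-orbits, then the image of $I_d$ in $\prod\End V_\bl$ is $\prod(\End V_\bl)^{H_\bl}$.
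\end{lem}
\begin{proof}
The generators of $A_d$ are self-adjoint for a Hermitian form invariant under a compact form of $G$. For the second claim, $U(\g)^{\otimes d}$ surjects onto the product of the $\End V_\bmu$, where $\bmu$ runs over the union of the orbits. Now take $H$-invariants.
\end{proof}

\subsection{Depth}

\begin{defn}
Put $\|\bl\|=\max(1,|\lambda_1|,\dots,|\lambda_d|)$. The \emph{depth} of a weight $\nu$ is
\[
\dep_\bl(\nu)=\min_{k,\ w\in\mathsf W}\langle\lambda_1+\cdots+\lambda_d-w\nu,\varpi_k^\vee\rangle .
\]
The depth of a simple $L$-module is the depth of its highest weight. Let $C\geq0$. An $L$-module is \emph{$C$-deep} for $\bl$ if all its simple constituents have depth $>C\|\bl\|$. It is \emph{$C$-shallow} for $\bl$ if they all have depth $\leq C\|\bl\|$.
\end{defn}

For dominant $\nu$ the depth is the number $\min_k n_k$ of \eqref{eq:intro}. Depth is concave and $\mathsf W$-invariant, so the depth of a simple $L$-module is also the least depth of any of its weights. Every $L$-module is the direct sum of a $C$-deep part and a $C$-shallow part.

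\begin{lem}\label{lem:depth}
For each $r$ there is a constant $r'$ with the following property. Let $E$ be an $L$-module whose weights have norm at most $r\|\bl\|$, and let $\bl'$ be obtained from $\bl$ by deleting at most $r$ entries.
\begin{enumerate}
\item If $N$ is $C$-shallow for $\bl'$, then $E\otimes N$ is $(C+r')$-shallow for $\bl$.
\item If $N$ is $(C+r')$-deep for $\bl$, then $E\otimes N$ is $C$-deep for $\bl$.
\end{enumerate}
\end{lem}
\begin{proof}
Each highest weight of $E\otimes N$ is a highest weight of $N$ plus a weight of $E$. Depth is a Lipschitz function of $\nu$ and of $\sum\lambda_i$, and $\|\bl'\|\le\|\bl\|$.
\end{proof}

\subsection{The duality theorem}

\begin{thm}\label{thm:main}
There is a constant $C$ such that, for all $d$ and all $d$-tuples $\bl,\bmu$ of dominant weights, every $A_d$-linear map from $V_\bmu$ to the $C$-deep part of $V_\bl$ is $I_d$-linear.
\end{thm}

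The proof occupies the next two sections. By Lemma~\ref{lem:basic}, both algebras act semisimply, so the theorem has the following consequence.

\begin{cor}\label{cor:main}
Let $W$ be a simple $I_d$-submodule of the $C$-deep part of $V_\bl$. Then $W$ is simple over $A_d$. It is not an $A_d$-constituent of any simple $I_d$-module $W'\not\cong W$ occurring in any $V_\bmu$.
\end{cor}

\begin{rem}\label{rem:sharp}
Take $\g=\mathfrak{sl}_3$, $z=0$, $d=2$ and $\lambda_1=\lambda_2=\nu=N\rho$. The depth is $N$ and the multiplicity is $N+1$, while $A_2$ acts on the multiplicity space by scalars. So the bound on the depth must grow linearly with $\|\bl\|$.

A condition is also needed when $d$ is large. Let $\alpha,\beta$ be orthogonal simple roots of equal length with $(\lambda,\alpha)=(\lambda,\beta)>0$. The multiplicity space of $d\lambda-\alpha-\beta$ in $V_\lambda^{\otimes d}$ is, up to a character, the tensor square of a $(d-1)$-dimensional representation of the infinitesimal braids. It is therefore reducible for $d\geq3$.
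\end{rem}

\section{Absorbing the invariants}\label{sec:absorb}

Let $D=\dim\g$. By Hilbert's finiteness theorem and Weyl's polarization theorem, the algebras $\C[\g^d]^H$ are generated in degrees at most some $k_0$ independent of $d$. Let $\Phi$ be the union of bases of the spaces $(\g^{\otimes k})^H$ for $0\le k\le k_0$, with $1\in\Phi$. The associated graded algebra of $I_d$ is $\C[\g^d]^H$. Hence $I_d$ is generated by the elements $\phi_T$, where $\phi\in\Phi$ and $T$ is a sequence of strands, possibly with repetitions.

\begin{prop}\label{prop:absorb}
There is a nonzero $H$-invariant tensor $c$ such that $c_S\,\phi_T\in A_d$ for all $d$, all $\phi\in\Phi$, all $T$, and all placements $c_S$ on strands which do not occur in $T$.
\end{prop}
\begin{proof}
Let $\mathcal B\subset\g^D$ be the variety of bases $Y=(Y_1,\dots,Y_D)$. Consider the functions
\begin{equation}\label{eq:functions}
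B_{ab}=(Y_a,Y_b),\qquad F_{abc}=([Y_a,Y_b],Y_c),\qquad Z_a=(z,Y_a).
\end{equation}
They map $\mathcal B$ to the affine variety $\mathcal X$ of arrays $(B,F,Z)$ with $B$ symmetric and invertible. The image is one $\GL_D$-orbit and the fibers are the $H$-orbits, so the image is isomorphic to $\mathcal B/H$.

We claim that the image is closed. The variety $\mathcal X$ is a homogeneous bundle over $\GL_D/\operatorname{O}_D$, so it is enough to show that the $\operatorname{O}_D$-orbit over $B=1$ is closed. Choose a compact form $\mathfrak u$ with $z\in i\mathfrak u$, and let $Y$ be an orthonormal basis of $i\mathfrak u$. Then $v=(iF,Z)$ is real. For a real skew-symmetric matrix $x$, the function $t\mapsto\|e^{itx}v\|^2$ is convex, and it is even by complex conjugation. So $v$ has minimal norm in its orbit. By the Kempf--Ness theorem \cite{KN} the orbit is closed.

It follows that $\C[\mathcal B]^H$ is generated by the functions \eqref{eq:functions} and $\delta^{-1}$, where $\delta=\det B$. Every $X\in\g$ equals $\sum_{a,b}(X,Y_a)(B^{-1})_{ab}Y_b$. So there is an $N$ such that, for all $\phi\in\Phi$,
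\begin{equation}\label{eq:cramer}
\delta(Y)^N\phi(X_1,\dots,X_k)\quad\text{is a polynomial in the }(X_i,Y_a),\ B_{ab},\ F_{abc},\ Z_a.
\end{equation}
We may assume that each monomial is linear in each $X_i$ and has degree $2N$ in each $Y_a$.

Let $c\in\g^{\otimes 2ND}$ be the full polarization of $\delta^N$. Polarize \eqref{eq:cramer} in the $Y_a$, and put the new arguments on the distinct strands $S$ and the $X_i$ on the strands $T=(i_1,\dots,i_k)$. This expresses $c_S\phi_T$ as a linear combination of terms
\[
\Omega_{i_1j_1}\cdots\Omega_{i_kj_k}\cdot u .
\]
Here $j_1,\dots,j_k$ are distinct strands of $S$, and $u$ is a product of placements of $\Omega$, of $z$ and of the form $([\cdot,\cdot],\cdot)$ on the remaining strands of $S$. A placement of this last form equals $\pm[\Omega_{jj'},\Omega_{j'j''}]$. So every term lies in $A_d$.
\end{proof}

\section{Modules satisfying a tensor identity}\label{sec:identities}

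In this section we fix a nonzero $L$-invariant tensor $c$. Let $\mathcal K(\bl)$ be the largest $A_d$-submodule of $V_\bl$ which is killed by all placements of $c$. It is an $L$-module.

\begin{thm}\label{thm:shallow}
There is a constant $C$ such that $\mathcal K(\bl)$ is $C$-shallow for all $d$ and $\bl$.
\end{thm}

\subsection{A cohomological estimate}\label{subsec:coh}
Let $\gamma\in\mathsf W\varpi_k^\vee$ for some $k$. Let $\mathfrak p_\gamma$ be the maximal parabolic subalgebra spanned by $\mathfrak t$ and the root spaces with $\langle\alpha,\gamma\rangle\geq0$. Its nilradical is $\mathfrak n_\gamma=\mathfrak p_\gamma^\perp$. The $L$-orbit $Y_\gamma$ of $\mathfrak p_\gamma$ is a partial flag variety of $L$.

Every maximal parabolic subalgebra $\mathfrak p$ containing $z$ belongs to one of the finitely many $Y_\gamma$. Indeed, $z$ lies in a Cartan subalgebra of $\mathfrak p$, and this Cartan subalgebra is $L$-conjugate to $\mathfrak t$. The same holds over any algebraically closed extension of $\C$.

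Let $\mathcal N\subset\mathcal O\otimes\g$ be the bundle of nilradicals on $Y=Y_\gamma$. Fix a globally generated $L$-equivariant line bundle $\mathcal E$ so ample that
\begin{equation}\label{eq:serre}
H^p(Y,\mathcal E\otimes\mathcal N^{\otimes j})=0\qquad\text{for }p>0\text{ and }0\le j\le\dim Y+1.
\end{equation}
Put $E_0=H^0(Y,\mathcal E)$ and $E_1=H^0(Y,\mathcal E\otimes\mathcal N)\subset E_0\otimes\g$. Define an $L$-module
\[
Z_\gamma(\bl)=\Big\{y\in\Hom(E_0,V_\bl)\ \Big|\ \sum_b x^b_i\,y(u^b)=0\text{ for all strands }i\text{ and all }\sum_b u^b\otimes x^b\in E_1\Big\}.
\]

\begin{lem}\label{lem:bott}
There is a constant $C$ such that $Z_\gamma(\bl)$ is $C$-shallow for all $d$ and $\bl$.
\end{lem}
\begin{proof}
The action maps give a complex of homogeneous bundles, in degrees $-d,\dots,0$:
\[
\mathcal C=\mathcal E\otimes\bigotimes_{i=1}^d\big[\mathcal N\otimes V_{\lambda_i}^*\longrightarrow\mathcal O\otimes V_{\lambda_i}^*\big].
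\]
We compute $\mathbb H^0(Y,\mathcal C)$ with both hypercohomology spectral sequences.

The term $\mathcal C^{-j}$ is a sum of copies of $\mathcal E\otimes\mathcal N^{\otimes j}$. A group $H^p(Y,\mathcal C^{-j})$ of total degree $0$ or $-1$ vanishes unless $j\leq\dim Y+1$, and then it vanishes for $p>0$ by \eqref{eq:serre}. Hence
\[
\mathbb H^0(Y,\mathcal C)=\operatorname{coker}\Big(\bigoplus_{i=1}^d E_1\otimes V_\bl^*\to E_0\otimes V_\bl^*\Big)=Z_\gamma(\bl)^*.
\]

On the other hand, $\mathbb H^0(Y,\mathcal C)$ is filtered by subquotients of the groups $H^j(Y,\mathcal H^{-j}(\mathcal C))$ with $j\leq\dim Y$. By the K\"unneth formula, the fiber of $\mathcal H^{-j}(\mathcal C)$ at $\mathfrak p_\gamma$ is a sum of tensor products with the following factors:
\begin{itemize}
\item the fiber of $\mathcal E$;
\item a subspace of $\mathfrak n_\gamma\otimes V_{\lambda_i}^*$, for $j$ values of $i$;
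\item the space $(V_{\lambda_i}^{\mathfrak n_\gamma})^*$, for all other $i$.
\end{itemize}
Every weight $\kappa$ of $V_{\lambda_i}^{\mathfrak n_\gamma}$ satisfies $\langle\kappa,\gamma\rangle=\langle\lambda_i,\varpi_k^\vee\rangle$. Since $j\leq\dim Y$, there is a constant $C_0$ such that every weight $\beta$ of the fiber satisfies
\[
\langle-\beta,\gamma\rangle\geq\langle\lambda_1+\cdots+\lambda_d,\varpi_k^\vee\rangle-C_0\|\bl\|.
\]
Thus $\dep_\bl(-\beta)\leq C_0\|\bl\|$.

Pull $\mathcal H^{-j}(\mathcal C)$ back to the full flag variety of $L$, which does not change its cohomology, and filter it by line bundles. By Bott's theorem \cite{Bott}, each simple constituent of the cohomology has an extremal weight within $2|\rho_L|$ of some such $\beta$. So each simple constituent of $Z_\gamma(\bl)$ has a weight within $2|\rho_L|$ of some $-\beta$. This proves the lemma.
\end{proof}

\subsection{Tensor ideals}
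A \emph{tensor ideal} $\mathcal I$ is a sequence of $S_m$-stable subspaces $\mathcal I_m\subset\g^{\otimes m}$, $m\geq0$, such that $\mathcal I_m\otimes\g\subset\mathcal I_{m+1}$. It is \emph{prime} if $1\notin\mathcal I$ and if $\xi\otimes\xi'\in\mathcal I$ implies $\xi\in\mathcal I$ or $\xi'\in\mathcal I$.

\begin{lem}\label{lem:generic}
Tensor ideals satisfy the ascending chain condition. If $\mathcal P$ is a prime tensor ideal, then there are a field $K\supset\C$ and a subspace $\s\subset\g_K$ with the following properties.
\begin{enumerate}
\item A tensor lies in $\mathcal P$ if and only if it vanishes as a multilinear form on $\s$.
\item For every finite dimensional complex space $E$ and every nonzero $v\in E_K$, there is an $f\in E\otimes\g^{\otimes m}$, for some $m$, whose values on $\s^m$ span the line $Kv$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $R=\C[\g^D]$, with vector variables $X_1,\dots,X_D$. To $\xi\in\g^{\otimes m}$ attach its \emph{evaluations} $\xi(X_{a_1},\dots,X_{a_m})\in R_m$. We have
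\[
\g^{\otimes m}=\bigoplus_\pi\mathbb S_\pi(\g)\otimes M_\pi,\qquad R_m=\bigoplus_\pi\mathbb S_\pi(\g)\otimes\mathbb S_\pi(\C^D),
\]
where $\mathbb S_\pi$ is the Schur functor, $M_\pi$ is the Specht module, and both sums run over the partitions of $m$ with at most $D$ rows. So taking the span of the evaluations is an inclusion preserving bijection from tensor ideals to $\GL_D$-stable ideals of $R$. A tensor belongs to a tensor ideal exactly when all its evaluations belong to the corresponding ideal. This gives the chain condition.

Let $J\subset R$ correspond to $\mathcal P$. If $J$ contains a product of two $\GL_D$-stable ideals, then it contains one of them. The minimal primes over $J$ are $\GL_D$-stable, because $\GL_D$ is connected, and a product of their powers lies in $J$. Hence $J$ is prime.

Over the fraction field of $R/J$, consider the span of $X_1,\dots,X_D$, and let $r$ be its dimension. This span is defined over the subfield $K$ generated over $\C$ by the ratios of its Pl\"ucker coordinates. Call its $K$-form $\s$. Then (1) holds by construction.

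For (2), a nonzero multiple of $v$ is an $E$-valued homogeneous polynomial in the Pl\"ucker coordinates of $\s$. Each Pl\"ucker coordinate is the value of an alternating tensor in $\g^{\otimes r}$ on a fixed basis of $\s$. In each monomial, replace the product of coordinates by the tensor product of these tensors. This defines $f$. On an arbitrary $r$-tuple from $\s$, the values of all the alternating tensors are multiplied by one and the same determinant. So all values of $f$ lie in $Kv$, and some value is nonzero.
\end{proof}

\begin{lem}\label{lem:parabolic}
Let $K\supset\C$ be algebraically closed and let $\s\subsetneq\g_K$ be a subspace. Suppose that $\s$ and $\s^\perp$ are subalgebras and that $[z,\s]\subset\s$. Then $\s+Kz$ lies in a proper parabolic subalgebra.
\end{lem}
\begin{proof}
Suppose not. Let $M\subset G_K$ be the smallest connected algebraic subgroup whose Lie algebra contains $\s+Kz$. By the Borel--Tits theorem \cite{BT}, a subgroup with a nontrivial unipotent radical lies in a proper parabolic subgroup. So does a subgroup with a nontrivial central torus. Therefore $M$ is semisimple. A Lie subalgebra and its algebraic hull have the same derived algebra, so $\operatorname{Lie}M=\s$, and $z\in\s$.

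The simple ideals of $\s$ are mutually orthogonal. A coroot $h$ of one of them acts on $\g_K$ with integer eigenvalues, so $(h,h)>0$. Hence the form is nondegenerate on $\s$, and $\g_K=\s\oplus\s^\perp$. Both summands normalize $\s^\perp$, which is thus a nonzero ideal. The sum of $\s$ and a Borel subalgebra of $\s^\perp$ is then a proper parabolic subalgebra containing $\s+Kz$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shallow}}
Call a tensor \emph{negligible} if there is a constant $C$ such that, for all $d$ and $\bl$, all its placements kill the $C$-deep part of $\mathcal K(\bl)$. The negligible tensors form a tensor ideal $\mathcal D$, which contains $c$. The theorem says that $1\in\mathcal D$. Suppose that this is false.

\smallskip
\emph{Step 1: an associated prime.} By the chain condition, choose $\xi\notin\mathcal D$ such that the tensor ideal
\[
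\mathcal P=\{\zeta\mid\xi\otimes\zeta\in\mathcal D\}
\]
is maximal among those of this form. If $\zeta\notin\mathcal P$, then replacing $\xi$ by $\xi\otimes\zeta$ cannot enlarge $\mathcal P$. So $\mathcal P$ is prime. Let $\s\subset\g_K$ be given by Lemma~\ref{lem:generic}. Since $0\neq c\in\mathcal P$, we have $\s\neq\g_K$.

\smallskip
\emph{Step 2: three operations.} Let $\zeta,\zeta'\in\mathcal P$, and place the first leg of $\zeta$ on the strand $i$. Consider the commutators
\begin{equation}\label{eq:operations}
[z_i,\zeta],\qquad[\Omega_{ij},\zeta],\qquad[\zeta,\zeta'].
\end{equation}
In the second, $j$ is a strand not used by $\zeta$. In the third, the first leg of $\zeta'$ is on the strand $i$ and its other legs are on strands not used by $\zeta$. Each commutator is again a placement of a tensor.

These three tensors lie in $\mathcal P$. For the first two, the reason is that the deep part of $\mathcal K(\bl)$ is stable under $z_i$ and $\Omega_{ij}$, which commute with a copy of $\xi$ on further strands. For the third, with $\xi$ on further strands, we have $\xi[\zeta,\zeta']=\zeta(\xi\zeta')-\zeta'(\xi\zeta)$.

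Now let $a,a'\in\s^\perp$ be nonzero. Lemma~\ref{lem:generic}(2) gives $\g$-valued tensors $\zeta,\zeta'$ whose values on $\s$ span $Ka$ and $Ka'$. View the value as the first leg. Then $\zeta$ and $\zeta'$ vanish on $\s$, so they belong to $\mathcal P$. The vanishing on $\s$ of the three tensors \eqref{eq:operations} says that
\[
([z,a],\s)=0,\qquad(a,[\s,\s])=0,\qquad([a,a'],\s)=0.
\]
So Lemma~\ref{lem:parabolic} applies over $\overline K$. Hence $\s\subset\mathfrak p$ for some $\gamma$ and some point $\mathfrak p\in Y_\gamma(\overline K)$.

\smallskip
\emph{Step 3: a tensor which records $\mathfrak p$.} Use the spaces $E_0,E_1$ of \S\ref{subsec:coh} for this $\gamma$. Evaluation at $\mathfrak p$ is a nonzero functional $v\in E_0^*\otimes\overline K$, and it satisfies
\[
(v\otimes1)(E_1)\subset\mathfrak p^\perp\subset\s^\perp\otimes_K\overline K.
\]
The condition that $(v\otimes1)(E_1)$ be orthogonal to $\s$ is a linear system defined over $K$. So it has a nonzero solution $v$ over $K$. Apply Lemma~\ref{lem:generic}(2) to this solution. We obtain a linear map $f$ from $E_0$ to a tensor power of $\g$ such that $f(E_0)\not\subset\mathcal P$ and $(f\otimes1)(E_1)\subset\mathcal P$. Define $F:E_0\to\g^{\otimes m}$ by $F(u)=\xi\otimes f(u)$. Then
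\begin{equation}\label{eq:F}
F(E_0)\not\subset\mathcal D,\qquad(F\otimes1)(E_1)\subset\mathcal D.
\end{equation}

\smallskip
\emph{Step 4: the contradiction.} Since $E_1$ is finite dimensional, one constant $C_1$ serves for all the negligible tensors in $(F\otimes1)(E_1)$. Let $C\geq C_1$, and let $N$ be the $C$-deep part of some $\mathcal K(\bl)$. Take $w\in N$ and a sequence $S$ of $m$ distinct strands. Define $y\in\Hom(E_0,V_\bl)$ by $y(u)=F(u)_S\,w$.

By \eqref{eq:F}, the map $y$ satisfies the equations defining $Z_\gamma$ at every strand outside $S$. That is,
\[
y\in V_{\bl|S}\otimes Z_\gamma(\bl|S^c),
\]
where $\bl|S$ and $\bl|S^c$ are the subtuples on $S$ and on its complement. By Lemmas~\ref{lem:bott} and~\ref{lem:depth}(1), this module is $C_2$-shallow for $\bl$, with a constant $C_2$ independent of $C$.

But $y$ also lies in the image of the $L$-linear map
\[
\Hom(E_0,\g^{\otimes m})\otimes N\longrightarrow\Hom(E_0,V_\bl)
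\]
given by placement on $S$. By Lemma~\ref{lem:depth}(2), this image is $C_2$-deep if the constant $C$ is large enough. For such $C$ we get $y=0$, whatever $d$, $\bl$, $w$ and $S$ are. Thus $F(E_0)\subset\mathcal D$, contrary to \eqref{eq:F}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Take $c$ from Proposition~\ref{prop:absorb}. Let $\eta$ be an $A_d$-linear map from $V_\bmu$ to the $C$-deep part of $V_\bl$. For a generator $\phi_T$ of $I_d$ put
\[
\theta=\phi_T\,\eta-\eta\,\phi_T.
\]
The image of $\theta$ lies in the $C$-deep part, because $\phi_T$ commutes with $L$.

The map $\theta$ commutes with $\Omega_{ij}$ and $z_i$ for $i,j$ outside $T$. If $c_S$ is a placement outside $T$, then $c_S$ and $c_S\phi_T$ both lie in $A_d$, and so $c_S\theta=0$. Therefore the image of $\theta$ is contained in $V_{\bl|T}\otimes\mathcal K(\bl|T^c)$.

The sequence $T$ involves at most $k_0$ strands. By Theorem~\ref{thm:shallow} and Lemma~\ref{lem:depth}(1), the last module is $C$-shallow if the constant $C$ is large enough. Then $\theta=0$, and $\eta$ is $I_d$-linear. \qed

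\section{Zariski density}\label{sec:density}

In this section $\g$ is simple, $z=0$, and short roots have squared length $2$.

\subsection{The infinitesimal statement}
Let $\Gamma_\bl$ be the group of diagram automorphisms fixing every $\lambda_i$. It acts on each $V_{\lambda_i}$, fixing a highest weight vector. Identify $W(\bl,\nu)=\Hom_G(V_\nu,V_\bl)$ with the space of highest weight vectors of weight $\nu$. The stabilizer $\Gamma_{\bl,\nu}\subset\Gamma_\bl$ of $\nu$ acts on this space. For an irreducible representation $\chi$ of $\Gamma_{\bl,\nu}$ put
\[
W(\bl,\nu)^\chi=\Hom_{\Gamma_{\bl,\nu}}(\chi,W(\bl,\nu)).
\]
If $\Gamma_{\bl,\nu}$ is trivial, this is just $W(\bl,\nu)$.

Given $C$, let $W_1,\dots,W_s$ be the nonzero spaces $W(\bl,\nu)^\chi$, where $\nu$ runs over representatives of the $\Gamma_\bl$-orbits of dominant weights satisfying \eqref{eq:intro}. By Clifford theory they are the multiplicity spaces of $\widetilde G=G\rtimes\Gamma_\bl$ in the $C$-deep part of $V_\bl$. Let $\mathfrak k$ be the Lie algebra generated by the $\Omega_{ij}$.

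\begin{thm}\label{thm:lie}
There is a constant $C=C(\g)$ such that the nonzero $\mathfrak{sl}(W_a)$ are simple and pairwise non-isomorphic $\mathfrak k$-modules. Moreover, the image of $[\mathfrak k,\mathfrak k]$ in $\bigoplus_a\mathfrak{gl}(W_a)$ is $\bigoplus_a\mathfrak{sl}(W_a)$.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:main} and Lemma~\ref{lem:basic}, each $W_a$ is a simple $\mathfrak k$-module.

Now apply the same two results to $\g\oplus\g$ and the weights $(\lambda_i,\lambda_i)$. The tensor product is $V_\bl\otimes V_\bl$, and the Casimir operators are $\Omega_{ij}\otimes1+1\otimes\Omega_{ij}$. The depth of $(\nu,\nu')$ is the smaller of the two depths. The role of $\widetilde G$ is played by the wreath product $\widetilde G\wr S_2$, whose multiplicity spaces include
\[
W_a\otimes W_b\quad(a<b),\qquad S^2W_a,\qquad\wedge^2W_a.
\]
So, after enlarging $C$, the nonzero spaces in this list are simple and pairwise non-isomorphic $\mathfrak k$-modules. It follows that
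\[
\Hom_{\mathfrak k}(\mathfrak{gl}(W_a),\mathfrak{gl}(W_b))\cong\End_{\mathfrak k}(W_a\otimes W_b)
\]
has dimension $1$ if $a\neq b$, and dimension $2$ if $a=b$ and $\dim W_a>1$. All these modules are semisimple, since the $\Omega_{ij}$ act by self-adjoint operators. This proves the first assertion.

The image of $[\mathfrak k,\mathfrak k]$ is a submodule of $\bigoplus\mathfrak{sl}(W_a)$, so it is the sum of some of the summands. No nonzero summand is missing, because an abelian Lie algebra has no simple module of dimension greater than one.
\end{proof}

\subsection{Braid groups}
Fix a root $v$ of $q$ over which the $R$-matrices of $U_q(\g)$ are defined. Diagram automorphisms preserve the $R$-matrix, so $P_d$ acts on the spaces $W_q(\bl,\nu)^\chi$, defined as above.

We recall the standard specialization. The usual integral forms give bases of these spaces in which the action has entries in $\mathbb Q(v)$, regular at $v=1$. At $v=1$ the bases become bases of the $W(\bl,\nu)^\chi$. The standard generators $a_{ij}$ of $P_d$ are conjugates of squared braidings, and they satisfy
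\begin{equation}\label{eq:firstorder}
a_{ij}=1+h\,\Omega_{ij}+O(h^2),\qquad h=2(q-1).
\end{equation}
The monodromy of the KZ connection $\mathrm d-\hbar\sum_{i<j}\Omega_{ij}\,\mathrm d\log(u_i-u_j)$ is entire in $\hbar$. It satisfies the same expansion with $h=2\pi i\hbar$. In both cases we have a family of homomorphisms $P_d\to\prod_a\GL(W_a)$.

\begin{thm}\label{thm:dense}
Let $C=C(\g)$ be as in Theorem~\ref{thm:lie}, and let $d$ and $\bl$ be arbitrary. The Zariski closure of the image of $P_d$ in $\prod_a\GL(W_a)$ contains $\prod_a\SL(W_a)$ in each of the following cases:
\begin{enumerate}
\item for the $R$-matrix action, whenever $q$ is outside a finite set of algebraic numbers which depends on $\bl$;
\item for the KZ monodromy, whenever $\hbar$ is outside a closed discrete subset of $\C$ which depends on $\bl$.
\end{enumerate}
\end{thm}
\begin{proof}
We may discard the $W_a$ of dimension one. By Jordan's theorem there is an integer $N$ such that every finite subgroup of any $\operatorname{PGL}(W_a)$ has a normal abelian subgroup of index dividing $N$.

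By Theorem~\ref{thm:lie}, the operators $\operatorname{ad}\Omega_{ij}$ generate the algebra $\prod_a\End(\mathfrak{sl}(W_a))$. Choose monomials in them which form a basis. By \eqref{eq:firstorder}, the determinant of the same monomials in the operators $\operatorname{Ad}(a_{ij}^N)-1$ does not vanish identically. It lies in $\mathbb Q(v)$ in case (1) and is entire in case (2). Exclude its zeros, and in case (1) also the poles of the matrices $a_{ij}^{\pm1}$. For the remaining parameters, the $\mathfrak{sl}(W_a)$ are simple and pairwise non-isomorphic modules for the group generated by the $a_{ij}^N$.

Let $\mathbf G$ be the Zariski closure of the image of $P_d$ in $\prod\operatorname{PGL}(W_a)$. Its Lie algebra is a submodule of $\bigoplus\mathfrak{sl}(W_a)$, hence a sum of summands. If the summand $\mathfrak{sl}(W_a)$ were missing, the image of $P_d$ in $\operatorname{PGL}(W_a)$ would be finite. The $a_{ij}^N$ would then commute on $\mathfrak{sl}(W_a)$, contrary to its simplicity. So $\mathbf G=\prod\operatorname{PGL}(W_a)$, and the derived group of the closure in $\prod\GL(W_a)$ is $\prod\SL(W_a)$.
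\end{proof}

Case (2) includes $\hbar=1/\kappa$ for all sufficiently large $\kappa$. So it applies to genus zero conformal blocks at all sufficiently large levels.

\begin{cor}
Let $V=V_\lambda$ be a nontrivial simple $U_q(\g)$-module, with $q$ transcendental. The dimension of the span of the braids in $\End V^{\otimes d}$, divided by $\dim\End_{U_q(\g)\rtimes\Gamma_\lambda}(V^{\otimes d})$, tends to $1$ exponentially fast as $d\to\infty$.
\end{cor}
\begin{proof}
The simple modules in $V^{\otimes d}$ are polynomially many and have polynomially bounded dimension. So the denominator is at least $(\dim V)^{2d}$ divided by a polynomial in $d$. By Theorem~\ref{thm:dense}, the braids surject onto the product of the matrix blocks which satisfy \eqref{eq:intro} and have size greater than one.

If $\nu$ violates \eqref{eq:intro} and $d$ is large, then $|\nu|\geq\varepsilon d$ for some $\varepsilon>0$ depending on $\lambda$. The weights of $V$ have mean zero. By Hoeffding's inequality, the weight spaces of such $\nu$ form an exponentially small fraction of $V^{\otimes d}$. The remaining blocks are therefore negligible.
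\end{proof}

\section{$e$-Hecke algebras and quantum plethysm}\label{sec:hecke}

\subsection{The algebras}
We follow \cite[Section 2]{BK2}, and take $Q,q$ algebraically independent over $\mathbb Q$. The Hecke algebras $\mathcal H^A_q(de)\subset\mathcal H^B_{Q,q}(de)$ act on $V_n^{\otimes de}$. The generator $T_i$ with $i>0$ acts by an $R$-matrix. The generator $T_0$ acts on the first factor by a matrix $K_Q$ with eigenvalues $Q^{-1}$ and $-Q$, of multiplicities $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$.

Group the factors into $d$ blocks of size $e$. The $e$-Hecke algebra $\mathcal H^A_q(d,e)$ is generated by the braidings $\sigma_1,\dots,\sigma_{d-1}$ of adjacent blocks. The algebra $\mathcal H^B_{Q,q}(d,e)$ has the further generator $\sigma_0=T_{w_0}$, where $w_0$ is the longest element of the type B Weyl group of the first block. The centralizers of these two algebras are the $e$-Schur algebras. We treat both types together, and write $\mathcal H(d,e)$ and $S(n;d,e)$.

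For real parameters the $T_i$ are real symmetric matrices. So are the $\sigma_i$, since they have the form $T_w$ with $w^2=1$. Any two algebraically independent pairs $(Q,q)$ are conjugate under an automorphism of $\C$. Hence $V_n^{\otimes de}$ is a semisimple $\mathcal H(d,e)$-module. This already gives the double centralizer property asked for in \cite[Figure 1]{BK2}, for such parameters. The harder problem is to identify the centralizer.

By Schur--Weyl duality, $V_n^{\otimes de}=\bigoplus_\nu L_\nu\otimes M_\nu$, where the $M_\nu$ are simple modules of the Hecke algebra. In type A, $\nu$ is a partition of $de$ with at most $n$ rows, and $L_\nu$ is a simple $U_q(\mathfrak{gl}_n)$-module. In type B, $\nu$ is a bipartition whose components have at most $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$ rows, and $L_\nu$ is a simple module of the coideal subalgebra $U^B_{Q,q}$. Restriction to $\mathcal H^A_q(e)^{\otimes d}$ gives
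\begin{equation}\label{eq:decomp}
V_n^{\otimes de}=\bigoplus_{\bl,\nu}L_\nu\otimes M_{\lambda_1}\otimes\cdots\otimes M_{\lambda_d}\otimes W_q(\bl,\nu),
\end{equation}
where $\bl$ runs over the $d$-tuples of partitions of $e$.

Conjugation by the $\sigma_i$ permutes the factors of $\mathcal H^A_q(e)^{\otimes d}$ through $S_d$, with $\sigma_0$ acting trivially. Let $P$ be the kernel of the map from the braid group, of type A or B, to $S_d$. It acts on each $W_q(\bl,\nu)$.

\subsection{The simple modules}
Let $\nu^+_1\geq\cdots\geq\nu^+_n$ be the parts of $\nu$, padded with zeros. Given $C$, call the pair $(\bl,\nu)$ \emph{deep} if $W_q(\bl,\nu)\neq0$ and
\[
\sum_{i=1}^d(\lambda_{i,1}+\cdots+\lambda_{i,k})-(\nu^+_1+\cdots+\nu^+_k)>Ce\qquad\text{for }1\leq k<n.
\]

\begin{thm}\label{thm:hecke}
Let $n>2e$. There is a constant $C=C(n)$ such that the following holds in both types and for all $d$.
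\begin{enumerate}
\item If $(\bl,\nu)$ is deep, then $W_q(\bl,\nu)$ is a simple $P$-module, and it is not a constituent of any other $W_q(\bmu,\nu')$ in \eqref{eq:decomp}.
\item The sum of the deep summands in \eqref{eq:decomp} is stable under $S(n;d,e)$. Its simple constituents are the pairwise non-isomorphic modules
\[
L_\nu\otimes\bigotimes_{\lambda\vdash e}\mathbb S_{\pi(\lambda)}(M_\lambda).
\]
Here $(\bl,\nu)$ runs over the deep pairs up to reordering $\bl$, and $\pi(\lambda)$ runs over the partitions of $\#\{i\mid\lambda_i=\lambda\}$ with at most $\dim M_\lambda$ rows.
\end{enumerate}
\end{thm}
\begin{proof}
Take $\g=\mathfrak{sl}_n$. In type A put $z=0$. In type B choose $\mathfrak t$ commuting with $K_Q$, and let $z$ be the traceless part of a spectral projection of $K_Q$.

Keep $Q$ fixed and work over $\C[[q-1]]$. The Hecke algebras are split semisimple at $q=1$, so \eqref{eq:decomp} is defined over this ring. The space $W_q(\bl,\nu)$ specializes to the multiplicity space $W(\bl,\nu)$ of the simple $L$-module of highest weight $\nu$ in $V_\bl$. The operator $(a_{ij}-1)/(q-1)$ specializes to a nonzero multiple of $\Omega_{ij}+e^2/n$. In type B, suitable conjugates of $\sigma_0$ specialize to $K_Q^{\otimes e}$ on the $i$th block. The operator $z_i$ is a polynomial in this, because $Q$ is not a root of unity. By semicontinuity,
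\[
\dim\Hom_P(W_q(\bmu,\nu'),W_q(\bl,\nu))\leq\dim\Hom_{A_d}(W(\bmu,\nu'),W(\bl,\nu)).
\]

Since $n>2e$, the dual of a module $V_\lambda$ with $\lambda\vdash e$ is not of that form, as one sees from the center of $\SL_n$. So our tuples $\bl$ lie in distinct $H$-orbits, and each $H_\bl$ is the image of $L$. By Lemma~\ref{lem:basic}, the nonzero $W(\bl,\nu)$ are pairwise non-isomorphic simple $I_d$-modules. Also $\|\bl\|\leq e$. So for a deep pair, Theorem~\ref{thm:main} shows that the right side is $1$ if $(\bmu,\nu')=(\bl,\nu)$ and $0$ otherwise. The action of $P$ is semisimple, since $P$ is normal in a group which acts semisimply. This proves (1).

By (1), the centralizer of $P$ has the direct factor
\[
\bigoplus_{(\bl,\nu)\text{ deep}}\End(L_\nu)\otimes\End(M_{\lambda_1})\otimes\cdots\otimes\End(M_{\lambda_d}).
\]
The braid group acts on it by conjugation, through the permutation action of $S_d$. The corresponding factor of $S(n;d,e)$ is the algebra of $S_d$-invariants. Classical Schur--Weyl duality for the spaces $M_\lambda$ now gives (2).
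\end{proof}

\begin{cor}
Let $n>2e$, let $\bl=(\lambda,\dots,\lambda)$, and let $(\bl,\nu)$ be deep. Then $W_q(\bl,\nu)$ is a simple $\mathcal H(d,e)$-module, and
\[
\Hom_{\mathcal H(d,e)}(W_q(\bl,\nu),V_\lambda^{\otimes d})\cong L_\nu.
\]
\end{cor}
\begin{proof}
We have $V_\lambda^{\otimes d}=\bigoplus_{\nu'}L_{\nu'}\otimes W_q(\bl,\nu')$. Apply Theorem~\ref{thm:hecke}(1).
\end{proof}

\begin{rem}
At $q=1$ in type A, the left side of the last formula, with a simple $S_d$-module in the first place, is a plethysm $\mathbb S_\pi(V_\lambda)$. The plethysm coefficients describe how $W(\bl,\nu)$ splits under $S_d$. In the deep range none of this splitting survives quantization: the simple functor attached to $W_q(\bl,\nu)$ takes $V_\lambda$ to a single simple module.
\end{rem}

\end{document}
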